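\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{problem}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Geometric graphs with no self-intersecting path of length four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.4in}

\begin{abstract}
A geometric graph is $k$-locally plane if none of its paths with at most $k$ edges crosses itself. Pach, Pinchasi, Tardos and T\'oth showed in 2004 that the maximum number of edges of a $3$-locally plane graph on $n$ vertices is $\Theta(n\log n)$. For $4$-locally plane graphs, the best known bounds have been $\Omega(n\log\log n)$, due to Tardos, and $O(n\log n)$.

We construct $4$-locally plane graphs with $\Omega(n\log n/\log\log n)$ edges, which determines the maximum up to a factor of order $\log\log n$. The construction fits in an $n^3\times n^3$ integer grid, and we prove that it has the largest possible order of magnitude on every grid of polynomial size. We also show that the maximum drops to $\Theta(n\log\log n)$ if one line crosses all the edges.
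\end{abstract}

\section{Introduction}

A {\em geometric graph} has distinct points of the plane as vertices and straight segments as edges, and no edge contains a vertex other than its ends. Two edges {\em cross} if they have a common interior point, and a subgraph is {\em self-intersecting} if two of its edges cross. A geometric graph is {\em $k$-locally plane} if it has no self-intersecting path with at most $k$ edges. Let $f_k(n)$ be the maximum number of edges in a $k$-locally plane graph on $n$ vertices. We write $[n]=\{1,\dots,n\}$, and all logarithms are binary.

A plane graph has $O(n)$ edges. When the vertices are in convex position, the same is true of $3$-locally plane graphs (see Boutin~\cite{B}). Without convexity, no condition on paths of bounded length forces a linear bound, as the following results show.

\subsection{Locally plane graphs}

Pach, Pinchasi, Tardos and T\'oth~\cite{PPTT} proved that $f_3(n)=\Theta(n\log n)$ and $f_5(n)=O(n\log n/\log\log n)$. Tardos~\cite{T2} proved that $f_k(n)=\Omega(n\log^{(\lfloor k/2\rfloor)}n)$ for every fixed $k\ge3$, where $\log^{(j)}$ is the $j$ times iterated logarithm. For $k=4$ these results give
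\[
\Omega(n\log\log n)\le f_4(n)\le O(n\log n),
\]
and we know of no improvement of either bound. Keszegh, Suk, Tardos and Zeng~\cite{KSTZ} recently returned to paths of length four, and proved the upper bound $O(n\log^2n)$ for the larger class of simple topological graphs. The first case left open by~\cite{PPTT,T2} is therefore the following.

\begin{problem}\label{prob}
Determine the order of magnitude of $f_4(n)$.
\end{problem}

The two bounds above on the average degree are exponentially far apart. Our first result shows that the upper one is nearly correct.

\begin{thm}\label{lower}
For all large $n$ there is a $4$-locally plane graph with $n$ vertices in $[n^3]^2$ and $\Omega(n\log n/\log\log n)$ edges. Consequently $f_4(n)=n(\log n)^{1+o(1)}$.
\end{thm}

Our second result is a matching upper bound when the coordinates have polynomial size.

\begin{thm}\label{grid}
A $4$-locally plane graph with $n$ vertices in $[N]^2$, where $N\ge 16$, has
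\[
O\left(\frac{n\log N}{\log\log N}\right)
\]
edges. Hence, for every fixed $C\ge3$, the maximum number of edges in a $4$-locally plane graph with $n$ vertices in $[n^C]^2$ is $\Theta(n\log n/\log\log n)$.
\end{thm}

This solves Problem~\ref{prob} on polynomial grids. For arbitrary real coordinates we fall short of a complete solution by a factor of order $\log\log n$. We conjecture that $f_4(n)=\Theta(n\log n/\log\log n)$.

\subsection{Graphs with a transversal line}

A {\em transversal} of a geometric graph is a line that meets every edge and contains no vertex. Tardos~\cite{T2} showed that his graphs can be drawn with all edges running between two arbitrarily small discs, so they have a transversal. In particular, requiring a transversal does not change the order of $f_3(n)$. For paths of length four the effect is large, and his construction turns out to be optimal in this class.

\begin{thm}\label{line}
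The maximum number of edges in a $4$-locally plane graph on $n$ vertices with a transversal is $\Theta(n\log\log n)$.
\end{thm}

All three theorems remain true if we forbid instead the self-intersecting copies of a fixed tree $T$ of diameter four. Indeed, as in~\cite{T2}, deleting $O(n)$ edges makes every nonzero degree at least $|V(T)|$, and then every path with at most four edges extends to a copy of $T$.

\medskip

Our starting point is the work of F\"uredi, Kostochka, Mubayi and Verstra\"ete~\cite{FKMV} on ordered and convex geometric trees, where the edges at each vertex are compared by length. For upper bounds they delete an extreme edge at every vertex, so that each remaining edge can be extended in a prescribed direction. This device is also associated with Perles. For lower bounds they exclude a crossing four-edge path by combining geometrically growing lengths with Tardos's colorings without {\em fast walks}~\cite{T2}.

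We use both ideas outside convex position. The constructions in~\cite{FKMV,T2} spend one length scale on each color. They have about $\log n$ colors, and their average degree is logarithmic in the number of colors. We encode the colors by slopes instead, and use only $d$ length scales for exponentially many slopes. The abstract graph underlying our construction is the incidence graph of the points and axis-parallel lines of $[d]^d$. The order $n\log n/\log\log n$ is familiar from forbidden submatrix problems (see Bienstock and Gy\H{o}ri~\cite{BG}).

\section{Graphs on a grid}

This section contains the proofs of Theorems~\ref{lower} and~\ref{grid}. The construction is in Section~\ref{many}. In Section~\ref{structure} we show that every $4$-locally plane graph has a large subgraph with a similar local structure, and in Section~\ref{upper} we derive the upper bound from this structure.

The {\em width} $\ell(e)$ of a non-vertical segment $e$ is the length of its projection to the $x$-axis, and $s(e)$ is its slope.

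\begin{definition}
A straight-line drawing of a bipartite graph with parts $A$ and $B$ is {\em aligned} if

$\bullet$ every edge has its left end in $A$ and its right end in $B$, and

$\bullet$ any two edges with a common end have different widths, and the wider one has the larger slope.

For edges $f,e$ with a common end, we write $f<e$ if $\ell(f)<\ell(e)$.
\end{definition}

A half-turn of the plane preserves widths and slopes and exchanges the roles of $A$ and $B$. We may therefore prove local statements for one of the two parts only.

A path with consecutive edges $f<e<e'$ is {\em increasing}. For such a path consider the inequality
\begin{equation}\label{spiral}
\ell(f)\,\bigl(s(e)-s(f)\bigr)<\bigl(\ell(e)-\ell(f)\bigr)\bigl(s(e')-s(e)\bigr).
\end{equation}
On the vertical line through the free end of $f$, the left side is the distance from $e$ to that end, and the right side is the distance from $e$ to $e'$. Both are measured on the same side of $e$. So (\ref{spiral}) says that the free end of $f$ lies strictly between $e$ and $e'$.

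\subsection{Locally plane graphs with many edges}\label{many}

We first give a sufficient condition for the absence of short self-intersecting paths. In this lemma, distinct vertices may be drawn at the same point. Condition (ii) says that the coloring by slopes has no fast walk in the sense of~\cite{T2}.

\begin{lem}\label{criterion}
Suppose an aligned drawing has the following properties.
\begin{itemize}
\item[\rm (i)] Every increasing path satisfies {\rm (\ref{spiral})}.
\item[\rm (ii)] If $z,h,g,g'$ are the consecutive edges of a path and $z>h<g<g'$, then $s(z)<s(g')$.
\end{itemize}
Then the first and last edges of every path with three or four edges are disjoint closed segments.
\end{lem}

\begin{proof}
Consider a path with edges $f,e,e'$. If $f$ and $e'$ are both wider or both narrower than $e$, then they lie on opposite sides of the line of $e$ and meet that line at different points. Otherwise we may assume $f<e<e'$. By (i), both ends of $f$ lie strictly on the same side of the line of $e'$.

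Now consider a path with edges $z,h,g,g'$. By symmetry we may assume that $h=a'c$ and $g=ac$, where $c\in B$ and $h<g$. Thus $h$ lies above $g$, except at $c$.

\medskip

{\bf Case 1.} {\em $g'<g$.} Then $g'$ lies to the left of $c$, on or below $g$. If $z>h$, then the part of $z$ to the left of $c$ is on or above $h$, so it is strictly above $g$. If $z<h$, then (i) applied to $z<h<g$ shows that both ends of $z$ are strictly above $g$.

\medskip

{\bf Case 2.} {\em $g'>g$.} By (i), the whole edge $h$ lies strictly below $g'$. If $z<h$, then $z$ lies on or below $h$, and hence strictly below $g'$. If $z>h$, then $z$ starts at $a'$, below $g'$, and runs to the right. By (ii) its slope is smaller than that of $g'$, so it stays below the line of $g'$.
\end{proof}

{\bf Construction of the widths and slopes.} Let $d\ge2$ and $q=10d^2$. Let $H$ be the bipartite graph in which $B=[d]^d$, $A$ is the set of axis-parallel lines of $[d]^d$, and each point is joined to the $d$ lines containing it. Then $H$ has $2d^d$ vertices and $d^{d+1}$ edges. Let $(x,i)$ denote the edge joining the point $x$ to the line through $x$ in direction $i$. Define
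\[
\ell(x,i)=(d+x_i)\,q^{3i},\qquad
s(x,i)=\sum_{t<i}x_tq^{-t}+x_iq^{-i-1}.
\]

Fix a line $a$ in direction $i$. The sum $S=\sum_{t<i}x_tq^{-t}$ is the same for all points $x$ of $a$. Since $d\sum_{t>i}q^{-t}<\frac12q^{-i}$, for every such $x$ and every $j>i$ we have
\begin{equation}\label{digits}
S<s(x,i)<S+\tfrac12q^{-i},\qquad
S+x_iq^{-i}<s(x,j)<S+\bigl(x_i+\tfrac12\bigr)q^{-i}.
\end{equation}
In particular,
\begin{equation}\label{step}
\tfrac12q^{-i}<s(x,j)-s(x,i)<2d\,q^{-i}.
\end{equation}
On the edges at a line in direction $i$, both $\ell$ and $s$ increase with $x_i$. On the edges at a point, both increase with the direction $i$. So wider edges have larger slopes at every vertex.

We next check conditions (i) and (ii) of Lemma~\ref{criterion} for every walk in $H$ that does not backtrack.

For (i), let $f<e<e'$, where $e$ has direction $i$. Suppose first that $f$ and $e$ meet at a line, so that $e$ and $e'$ meet at a point. The left side of (\ref{spiral}) is at most $2dq^{3i}\cdot dq^{-i-1}=2d^2q^{2i-1}$. By (\ref{step}), the right side exceeds $q^{3i}\cdot\frac12q^{-i}=5d^2q^{2i-1}$. Suppose next that $f$ and $e$ meet at a point, and let $j<i$ be the direction of $f$. By (\ref{step}), the left side is less than $2dq^{3j}\cdot2dq^{-j}\le4d^2q^{2i-2}$. The right side is at least $q^{3i}\cdot q^{-i-1}=10d^2q^{2i-2}$. This proves (i).

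For (ii), let $z>h<g<g'$ and $h=(x,i)$, and define $S$ for the line of $h$. If $h$ and $g$ meet at the point $x$, then $z$ and $h$ meet at the line, and (\ref{digits}) gives
\[
s(z)<S+\tfrac12q^{-i}<s(g)<s(g').
\]
If $h$ and $g$ meet at the line, then $g=(y,i)$ with $y_i>x_i$. Also $z=(x,j)$ and $g'=(y,j')$ for some $j,j'>i$. Now (\ref{digits}) gives
\[
s(z)<S+\bigl(x_i+\tfrac12\bigr)q^{-i}<S+y_iq^{-i}<s(g').
\]
This proves (ii).

\medskip

{\bf Construction of the drawing.} For an edge $e$ of $H$, put $v(e)=(\ell(e),\ell(e)s(e))$. Since $0<s(e)<1$ and $3i\ge i+1$, this is an integer vector in $[M]^2$, where $M=2dq^{3d}$. Let $G_d$ have vertex set $V(H)\times[2M]^2$, and draw the vertex $(u,p)$ at the point $p$. For each edge $e=ab$ of $H$ with $a\in A$, and each $p\in[M]^2$, join $(a,p)$ to $(b,p+v(e))$.

The graph $G_d$ has $n_d=8d^dM^2$ vertices and $dn_d/8$ edges. Distinct edges at a vertex of $G_d$ come from distinct edges at the corresponding vertex of $H$, and they have the prescribed widths and slopes. So the drawing is aligned and satisfies the hypotheses of Lemma~\ref{criterion}.

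\medskip

{\bf Proof of Theorem~\ref{lower}.} Let $d$ be the largest integer with $n_d\le n$. Since $\log n_d=\Theta(d\log d)$, we have $d=\Theta(\log n/\log\log n)$. Take $\lfloor n/n_d\rfloor$ vertex-disjoint copies of $G_d$, all drawn in $[2M]^2$, and add isolated vertices in $[2M]^2$ to reach $n$ vertices. This graph has at least $dn/16$ edges.

It remains to move the vertices into general position. The edges are lattice segments of length less than $2M$, so two disjoint edges are at distance at least $1/(2M)$. Multiply all coordinates by $8Mn^2$, which makes this distance at least $4n^2$. Then add to each vertex in turn a vector from $[n^2]^2$, avoiding the earlier vertices and the lines through two of them. Fewer than $n^4/2+n$ of the $n^4$ choices are excluded at each step, so this is possible.

Each point of an edge moves by at most $\sqrt2\,n^2$, so disjoint edges stay disjoint. No three vertices are now collinear. By Lemma~\ref{criterion}, we have obtained a $4$-locally plane geometric graph. Its coordinates are at most $(16M^2+1)n^2\le n^3$. The last assertion of the theorem follows from $f_4(n)\le f_3(n)=O(n\log n)$, the upper bound of~\cite{PPTT}. \hfill$\Box$

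\subsection{Structure of graphs with no self-intersecting four-edge path}\label{structure}

The first lemma shows that it suffices to consider aligned graphs. Its proof is an instance of the deletion of extreme edges.

\begin{lem}\label{align}
Let $G$ be a $3$-locally plane graph with $n$ vertices and $m$ edges, whose vertices have distinct $x$-coordinates. Then $G$, or its reflection in a horizontal line, has an aligned subgraph with at least $m/8-n/2$ edges.
\end{lem}

\begin{proof}
By a random choice, there is a partition $A\cup B$ of the vertices such that at least $m/4$ edges have their left end in $A$ and their right end in $B$. Discard the other edges, and mark the widest edge at each vertex.

Let $e=ab$ be unmarked, and let $e'$ and $e''$ be wider edges at $a$ and $b$ respectively. If both lie above the line of $e$, then $e'$ is below $e''$ at $a$ and above $e''$ at $b$. They would then cross, which is impossible. In the same way they do not both lie below the line of $e$. Since $e$ has a wider edge at each end, either all wider edges adjacent to $e$ have slope larger than $s(e)$, or all have slope smaller than $s(e)$. One of these alternatives holds for at least $(m/4-n)/2$ unmarked edges. Keep those edges, and reflect if it is the second alternative.
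\end{proof}

For the rest of this subsection, let $G$ be an aligned $4$-locally plane graph. If $e=uv$ is not the widest edge at $u$, let $e^u$ be the next wider edge at $u$. We call $e^u$ the {\em successor} of $e$ at $u$, and $e$ the {\em predecessor} of $e^u$ at $u$. Let $T_u(e)$ be the closed triangle bounded by $e$, by $e^u$, and by the vertical line through $v$. Put
\[
\delta_u(e)=s(e^u)-s(e),\qquad \omega_u(e)=\ell(e)^2\,\delta_u(e).
\]
Then $\omega_u(e)$ is twice the area of $T_u(e)$.

\begin{lem}\label{nest}
The graph $G$ has the following properties.
\begin{itemize}
\item[\rm (a)] Every increasing path satisfies {\rm (\ref{spiral})}.
\item[\rm (b)] If $e=uv$ has a successor at $u$, then the edges $f<e$ at $v$ and their triangles $T_v(f)$ lie in $T_u(e)$. These triangles have disjoint interiors.
\item[\rm (c)] If $h=a'c$, $g=ac$ and $g'=ac'$ satisfy $h<g<g'$ and $a\in A$, then no point of an edge $z>h$ at $a'$ lies vertically above a point of $g'$.
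\end{itemize}
\end{lem}

\begin{proof}
If an increasing path $f<e<e'$ violated (\ref{spiral}), then $f$ would meet $e'$. This gives (a). By (a), every edge $f<e$ at $v$ has both ends in $T_u(e)$, and so does $e$. The triangle $T_v(f)$ lies in the convex hull of $f$ and $f^v$, and hence in $T_u(e)$. The triangles $T_v(f)$ occupy different angles at $v$. This gives (b).

In (c), the vertex $a'$ is below $g'$ by (a). The edges $z$ and $g'$ do not cross, since they either share their right end or are the first and last edges of a four-edge path.
\end{proof}

Condition (ii) of Lemma~\ref{criterion} need not hold in $G$, because a steep edge may end before it reaches $g'$. The next lemma shows that such an edge has a small triangle.

\begin{lem}\label{slope}
Let $h=a'c$, $g=ac$ and $g'=ac'$ satisfy $h<g<g'$, and let $g''>g'$ be an edge at $c'$. Suppose $z>h$ is an edge at $a'$ that has a successor at $a'$, and
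\[
\omega_{a'}(z)>\ell(g)\,\ell(g')\,\bigl(s(g')-s(g)\bigr).
\]
Then $s(z)<s(g'')$.
\end{lem}

\begin{proof}
We may assume $a\in A$. Let $\Delta$ be the triangle $acc'$, so that the right side of the displayed inequality is twice the area of $\Delta$. By Lemma~\ref{nest}(a), we have $a'\in\Delta$, and $c$ lies above $g''$. In particular, the slope of $cc'$ is less than $s(g'')$.

Suppose $s(z)\ge s(g'')$, and let $y$ be either $z$ or its successor at $a'$. The edge $y$ passes above $c$ and has a larger slope than $cc'$, so the line of $y$ passes above $c'$. By Lemma~\ref{nest}(c), $y$ ends to the left of $c'$ and lies below $g'$. It also lies above $g$ to the left of $c$, and above $cc'$ to the right of $c$. So $y\subset\Delta$. It follows that $T_{a'}(z)\subset\Delta$, contrary to the assumption on the areas.
\end{proof}

\subsection{Locally plane graphs with bounded coordinates}\label{upper}

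The proof has two steps. If the degrees are large, then widths and areas change slowly from most edges to their successors, so the two slope gaps at the ends of a typical edge are comparable. Lemma~\ref{slope} then shows that the slope gaps at a vertex cannot decrease much and yet have a small sum.

\medskip

{\bf Proof of Theorem~\ref{grid}.} The second assertion follows from the first and Theorem~\ref{lower}. For the first, we may assume that $N$ is large. The map $(x,y)\mapsto(Nx+y,y)$ makes the $x$-coordinates distinct. By Lemma~\ref{align}, it then suffices to prove the bound $O(nL/\log L)$ for an aligned $4$-locally plane graph whose coordinates are integers between $0$ and $2^L$, where $L=\Theta(\log N)$. Put $K=L^{1/100}$.

For an edge $e=uv$, define
\[
H_u(e)=\sum_{f<e\text{ at }u}\omega_u(f),\qquad
W(e)=H_u(e)+H_v(e),\qquad
\gamma(e)=\frac{W(e)}{\ell(e)^2}.
\]
Widths lie between $1$ and $2^L$. Two slopes at a vertex differ by at least $2^{-2L}$ and at most $2^{L+1}$. So every nonzero value of $W$ lies between $2^{-2L}$ and $2^{3L+2}$.

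If $e^u$ exists, then Lemma~\ref{nest}(b) gives $H_v(e)\le\omega_u(e)$, and therefore
\begin{equation}\label{mono}
W(e)\le H_u(e)+\omega_u(e)=H_u(e^u)\le W(e^u).
\end{equation}
Thus $W$ is nondecreasing along the edges at each vertex. If $e$ also has a predecessor $f$ at $v$, then (\ref{mono}) applied to $f$ gives $W(f)\le H_v(e)$, so
\begin{equation}\label{sandwich}
W(f)\le\omega_u(e)\le W(e^u).
\end{equation}

\medskip

{\bf Tame and good edges.} Call $e$ {\em tame} if it has a predecessor and a successor at both ends, and on each of these four edges the values of $W$ and $\ell$ are within a factor $K$ of $W(e)$ and $\ell(e)$ respectively. At each vertex, the monotone sequences $W$ and $\ell$ jump by a factor larger than $K$ only $O(L/\log K)$ times. So all but $O(nL/\log L)$ edges are tame.

If $e$ is tame and $u$ is either of its ends, then (\ref{sandwich}) and the definition give
\begin{equation}\label{tame}
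\frac{W(e)}K\le\omega_u(e)\le KW(e),\qquad
\frac{\gamma(e)}K\le\delta_u(e)\le K\gamma(e),\qquad
\frac{\gamma(e)}{K^3}\le\gamma(e^u)\le K^3\gamma(e).
\end{equation}

Call a tame edge $e$ {\em good} if

$\bullet$ every edge obtained from $e$ by taking a successor once or twice is tame, and

$\bullet$ at each end of $e$, at least $L^{3/5}$ tame edges are wider than $e$.

\noindent
An edge is a successor of at most two edges, so all but $O(nL/\log L)$ edges are good. For a vertex $u$ incident with a tame edge, let $z_u$ be the widest tame edge at $u$, and put $P(u)=s(z_u)$.

\medskip

{\bf Claim.} {\em If $e$ is good and $u$ is an end of $e$, then}
\begin{equation}\label{tail}
\omega_u(z_u)>2^{2\sqrt L}\,W(e)\qquad\text{\em and}\qquad
0\le P(u)-s(e)\le K^8\gamma(e).
\end{equation}

To prove the first inequality, note that $H_u(e^u)\ge\omega_u(e)\ge W(e)/K$. Every tame edge $f$ at $u$ has $\omega_u(f)\ge H_u(f)/K$, and hence $H_u(f^u)\ge(1+1/K)H_u(f)$. Since $L$ is large,
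\[
\omega_u(z_u)\ge\frac{H_u(z_u)}K\ge\Bigl(1+\frac1K\Bigr)^{L^{3/5}-1}\,\frac{W(e)}{K^2}>2^{2\sqrt L}\,W(e).
\]

For the second, write $e=uv$. Let $g=e^v$, let $g'$ be the successor of $g$ at its other end, and let $g''$ be the successor of $g'$ at its other end. The edges $e,g,g'$ are tame, so
\[
\ell(g)\,\ell(g')\bigl(s(g')-s(g)\bigr)\le K^2W(g)\le K^3W(e)<\omega_u(z_u).
\]
Lemma~\ref{slope}, with $h=e$ and $z=z_u$, gives $P(u)<s(g'')$. By (\ref{tame}),
\[
s(g'')-s(e)\le(K+K^4+K^7)\gamma(e)\le K^8\gamma(e).
\]
This proves the claim.

\medskip

{\bf Counting the good edges.} After a half-turn if necessary, at least half of the good edges $ac$, with $a\in A$ and $c\in B$, satisfy $P(c)\le P(a)$. Let $E_1$ be the set of these edges. Let $E_2$ consist of the edges $g=ac\in E_1$ for which the next wider edge $g'$ of $E_1$ at $a$ exists and satisfies $\ell(g')\le K\ell(g)$. Then $|E_1\setminus E_2|=O(nL/\log L)$, so it remains to bound $|E_2|$.

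Split $E_2$ into $O(\sqrt L)$ classes according to the value of $\lfloor(\log W(e))/\sqrt L\rfloor$. We show that if $h=a'c$ and $g=ac$ are in the same class, with $c\in B$ and $h<g$, then
\begin{equation}\label{gain}
P(a)-P(a')>\gamma(g)/K^6.
\end{equation}
Let $g'=ac'$ be as in the definition of $E_2$, and let $g''$ be the successor of $g'$ at $c'$. Since $s(g')\le P(a)$, the claim gives
\[
\ell(g)\,\ell(g')\bigl(s(g')-s(g)\bigr)\le K^9W(g)\le K^92^{\sqrt L}\,W(h)<\omega_{a'}(z_{a'}).
\]
So $P(a')<s(g'')$ by Lemma~\ref{slope}. Since $g'$ is good, $g''$ is tame and is narrower than $z_{c'}$. Using (\ref{tame}), $W(g')\ge W(g)$ and $\ell(g')\le K\ell(g)$, we obtain
\[
P(c')-s(g'')\ge\delta_{c'}(g'')\ge\gamma(g')/K^4\ge\gamma(g)/K^6.
\]
Finally $P(c')\le P(a)$, because $g'\in E_1$. This proves (\ref{gain}).

Now let $h_1<\dots<h_k$ be the edges of one class at a vertex $c\in B$, where $h_i=a_ic$ and $k\ge2$. By (\ref{gain}) and the definition of $E_1$,
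\[
P(c)\le P(a_1)<P(a_2)<\dots<P(a_k).
\]
For $2\le i\le k$ we have $s(h_i)\le P(c)$, so (\ref{tail}) and (\ref{gain}) give
\[
K^8\gamma(h_i)\ge P(a_i)-s(h_i)\ge P(a_2)-P(a_1)>\gamma(h_2)/K^6.
\]
Hence $\delta_c(h_i)>\gamma(h_2)/K^{15}$ by (\ref{tame}). On the other hand, these $k-1$ slope gaps are disjoint and lie between $s(h_2)$ and $P(c)$. By (\ref{tail}), their sum is at most $K^8\gamma(h_2)$. Therefore $k<K^{23}+1$, and
\[
|E_2|=O\bigl(n\sqrt L\,K^{23}\bigr)=O\bigl(nL^{0.73}\bigr).
\]
The theorem follows. \hfill$\Box$

\section{Graphs with a transversal line}

This section contains the proof of Theorem~\ref{line}. In Section~\ref{labels} we label the vertices using the order in which the edges meet the transversal. In Section~\ref{loglog} we apply a doubling argument to the labels. The restriction on the coordinates is no longer needed.

\subsection{Structure along the transversal}\label{labels}

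Let $G$ be an aligned $4$-locally plane graph with $m$ edges, which meet a vertical transversal at distinct points. Let $r(e)\in[m]$ be the position of $e$ in the order of these points. At each vertex, $r$ is monotone in the width. If $e$ has a successor at $u$, put $w_u(e)=|r(e^u)-r(e)|$. Let $F(u)$ be the sum of these numbers over the edges at $u$. Equivalently, $F(u)$ is the difference between the largest and smallest values of $r$ at $u$.

\begin{lem}\label{fan}
Let $v_0v_1\dots v_j$ be a path with decreasing widths, where $j\in\{2,3\}$, and suppose $g=v_0v_1$ has a successor at $v_0$. Then $F(v_j)\le w_{v_0}(g)$.
\end{lem}

\begin{proof}
We may assume $v_0\in A$. Let $h=v_1v_2$, and let $I$ be the closed interval of the transversal between $g$ and $g^{v_0}$. By Lemma~\ref{nest}(b), the edge $h$ and the narrower edges at $v_2$ lie in $T_{v_0}(g)$, so they meet the transversal in $I$. The wider edges at $v_2$ meet the transversal above $h$, and below $g^{v_0}$ by Lemma~\ref{nest}(c). So every edge at $v_2$ meets $I$, which proves the case $j=2$.

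If $j=3$, then the case just proved gives $F(v_3)\le w_{v_1}(h)$. Both $h$ and its successor at $v_1$ meet $I$, so $w_{v_1}(h)\le w_{v_0}(g)$.
\end{proof}

\subsection{Graphs with a transversal have few edges}\label{loglog}

The last step is the doubling inequality behind the order $n\log n$ for the ordered crossing three-edge path (see~\cite{FKMV,T}). We apply it to labels of size $O(\log n)$.

\medskip

{\bf Proof of Theorem~\ref{line}.} The lower bound is the case $k=4$ of the construction of Tardos~\cite{T2} described in the introduction. For the upper bound, rotate the plane so that the transversal is vertical. Perturb the vertices slightly, so that they have distinct $x$-coordinates and the edges meet the transversal at distinct points. By Lemma~\ref{align}, we may assume that $G$ is as in Section~\ref{labels}, with $m\ge2$.

At each vertex $u$, delete the widest edge, and also the edge $e$ with $w_u(e)>F(u)/2$ if there is one. At most $2n$ edges are lost. We keep the values of $w$ and $F$ computed in $G$. For an end $u$ of a remaining edge, put $\varphi(u)=\log F(u)$, so that $0\le\varphi(u)\le\log m$. By Lemma~\ref{fan}, every path $v_0\dots v_j$ of remaining edges with decreasing widths and $j\in\{2,3\}$ satisfies
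\begin{equation}\label{drop}
\varphi(v_j)\le\varphi(v_0)-1.
\end{equation}

After a half-turn if necessary, at least half of the remaining edges $ab$, with $a\in A$ and $b\in B$, satisfy $\varphi(b)\le\varphi(a)$. Let $G'$ consist of these edges, and put $t(ab)=\varphi(a)-\varphi(b)$. By (\ref{drop}), passing to a wider edge of $G'$ decreases $t$ by at least one at a vertex of $A$, and increases $t$ by at least one at a vertex of $B$.

Apart from at most $n$ edges, each edge $ab$ of $G'$ has a next wider edge $ab'$ and a next narrower edge $a'b$ in $G'$. The path $b'aba'$ has decreasing widths, so $\varphi(a')<\varphi(b')$ by (\ref{drop}). Therefore
\[
t(ab')+t(a'b)<t(ab).
\]
Charge $ab$ to $a$ if $t(ab')<t(ab)/2$. Otherwise $t(a'b)<t(ab)/2$, and we charge $ab$ to $b$.

The edges charged to one vertex have values of $t$ between $1$ and $\log m$, and any two of these values differ by a factor larger than two. So at most $1+\log\log m$ edges are charged to each vertex. Since $m\le n^2$, the graph $G'$ has $O(n\log\log n)$ edges, and so does $G$. \hfill$\Box$

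\end{document}
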